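# Connectivity Augmentation for Arbitrary Terminal Pairs: A 1.766-Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a $k$-edge-connected graph, a set of links with costs, and a list of terminal pairs, how cheaply can every listed pair be made $(k+1)$-edge-connected? The primal-dual algorithm of Williamson, Goemans, Mihail and Vazirani [STOC 1993] gives a 2-approximation. Better ratios are known when $k=0$, when $k$ is odd, and when the list consists of all pairs from one terminal set. For arbitrary pairs and even $k\ge2$, the factor 2 has remained the best known, already when the graph is a cycle.

We give a deterministic polynomial-time algorithm with ratio $1+1/(2-\ln 2)+\varepsilon<1.766$ for every $k\ge1$ and arbitrary nonnegative costs. The same ratio holds for covering any uncrossable family of arcs of a cyclic order, and hence any uncrossable family of global mincuts. Links may pass through vertices outside the graph.

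As a consequence, the ratio for $(k,1)$-flexible graph connectivity with even $k$ improves from 4 to 3.766. The algorithm returns the better of two solutions. One comes from a relative greedy procedure that reduces the primal-dual upper bound. The other comes from a dynamic program that pays only once for a piece of each component of the optimum.

## 1 Introduction

Let $G=(V,E)$ be a $k$-edge-connected multigraph. Let $L$ be a set of *links* with nonnegative rational costs $c$, whose endpoints lie in $V$ or in an additional set $Z$ of Steiner vertices. In *pairwise connectivity augmentation* we are given a list of terminal pairs from $V$. We seek a cheapest $F\subseteq L$ such that each pair is joined by $k+1$ edge-disjoint paths in $G+F$. Factor 2 follows from the primal-dual method [WGMV95] or from iterative rounding [Jai01]. Two lines of work have gone below this factor in special cases.

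**Steiner Forest.** For $k=0$ the problem is Steiner forest. The classical factor 2 [AKR95, GW95] was first improved by Ahmadi, Gholami, Hajiaghayi, Jabbarzade and Mahdavi [AGH+25], and Gupta and Traub [GT25] then reached 1.994. The pairs are arbitrary, so an optimal solution may have many components, and the algorithm does not know how they group the terminals.

**Augmenting One Terminal Set.** When $k\ge1$, $Z=\emptyset$ and all pairs are listed, Traub and Zenklusen obtained $1.5+\varepsilon$, first for trees [TZ25] and then for all graphs [TZ23]. For trees the ratio is now below 1.5 [CDKS26]. Ravi, Zhang and Zlatin [RZZ23] allowed Steiner vertices in the tree case. Hathcock and Zlatin [HZ23] obtained $1+\ln2+\varepsilon$ on a cycle when the list consists of all pairs from one subset of $V$. In these problems every terminal has to be connected to a common root.

For odd $k$, mincuts do not cross, and arbitrary pairs reduce to the tree case. For even $k$ they do cross, and both difficulties are present.

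**Question 1.1.** *Can pairwise connectivity augmentation be approximated within a constant smaller than 2 for every $k$?*

The online version of the problem has received recent attention [GS26, HSUZ26], but we know of no offline ratio below 2. Our main result answers the question positively. Throughout, let
$$\alpha=1+\frac1{2-\ln2}=1.7651\ldots$$

**Theorem 1.1.** *For every fixed $\varepsilon>0$, pairwise connectivity augmentation has a deterministic polynomial-time $(\alpha+\varepsilon)$-approximation. The value $k\ge1$ is part of the input.*

The proof uses only two properties of the cuts to be covered. A family $\mathcal F$ of nonempty proper subsets of $V$ is *uncrossable* if all $X,X'\in\mathcal F$ satisfy
$$X\cap X',\ X\cup X'\in\mathcal F\qquad\text{or}\qquad X\setminus X',\ X'\setminus X\in\mathcal F .$$
It is *circular* if its members are arcs of one cyclic order of $V$. A link set *covers* $X$ if it contains a path from $X$ to $V\setminus X$.

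**Theorem 1.2.** *For every fixed $\varepsilon>0$, there is a deterministic polynomial-time $(\alpha+\varepsilon)$-approximation for the following problem: given a circular uncrossable family and its cyclic order, find a cheapest link set that covers every member.*

**Remark.** Without uncrossability the problem contains Vertex Cover. Represent vertex $i$ by the link $\{2i-1,2i\}$, and an edge $ij$ with $i<j$ by the interval $[2i,2j-1]$. A ratio $2-\varepsilon$ is then Unique-Games-hard [KR08]. Theorem 1.2 also cannot be proved relative to the cut LP, whose gap tends to 2 when all arcs must be covered by unit-cost links between cyclic neighbors. We leave open whether circularity can be dropped, and we do not improve the known ratios for one terminal set.

We use the thin sets and festoons of [TZ23], the hyperlinks of [RZZ23, HZ23], and Zelikovsky's relative greedy method [Zel96]. Running that method against a moat-growing bound, and balancing it with a second algorithm, follows [GT25]. Appendix A separates these ingredients from the new ones.

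**Flexible Connectivity and Outerplanar Networks.** In $(k,1)$-flexible graph connectivity, every edge has a cost and is either safe or unsafe. The goal is a cheapest spanning subgraph in which every cut has at least $k$ safe edges or at least $k+1$ edges. Boyd, Cheriyan, Haddadan and Ibrahimpur [BCHI21] gave a 4-approximation, which Nutov [Nut23] improved to $3.5+\varepsilon$ for odd $k$. We improve the even case. In outerplanar graphs we can also handle pairs whose connectivities differ.

**Corollary 1.3.** *For every fixed $\varepsilon>0$:*

1. *$(k,1)$-flexible graph connectivity has a $(2+\alpha+\varepsilon)$-approximation.*
2. *In a connected outerplanar multigraph with arbitrary links, increasing the edge-connectivity of each listed pair by one has an $(\alpha+\varepsilon)$-approximation.*

Theorem 1.1 and Corollary 1.3 are derived from Theorem 1.2 in Appendix B.

## 2 Preliminaries

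Fix a feasible instance of the problem in Theorem 1.2, with optimal cost $\mathrm{OPT}$, and an integer constant $p\ge1$. Number $V=\{0,\dots,n\}$ along the cyclic order, and replace every member of $\mathcal F$ that contains $0$ by its complement. This preserves the covers and uncrossability (Appendix B). From now on, all members of $\mathcal F$ are intervals avoiding $0$.

**Spans.** A set $S$ *splits* $U$ if $U$ has elements both inside and outside $S$. The *span* of a nonempty $U\subseteq V$ is the interval $I(U)=[\min U,\max U]$. Two sets *touch* if each meets the span of the other.

**Hyperlinks.** A *hyperlink* is a set $Q\subseteq V$, with $2\le|Q|\le2^p$, whose vertices lie on some tree of links. Its cost $c(Q)$ is that of a cheapest such tree, which can be found in polynomial time [DW71]. Buying $Q$ means buying this tree, and it covers every $X\subseteq V$ that splits $Q$. For a set $K$ of hyperlinks, let $V(K)$ be their union, $I(K)$ the span of $V(K)$, and $c(K)$ their total cost.

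**Connected and thin sets.** A nonempty set $K$ of hyperlinks is *connected* if the touching relation on $K$ forms a connected graph. It is *thin* if there is a rooted binary tree, with leaves $V(K)$ in left-to-right order, in which the leaf set of every node splits at most $8p$ members of $K$.

**Theorem 2.1 (Borchers and Du [BD97]).** *Let $T$ be a tree of links with at least two vertices in $V$. There are hyperlinks of total cost at most $(1+1/p)\,c(T)$ that form a connected hypergraph on exactly these vertices.*

Apply this to each tree of an optimal solution. We obtain a set $O$ of hyperlinks, used only in the analysis, such that
$$c(O)\le(1+1/p)\,\mathrm{OPT},\qquad\text{and every }X\in\mathcal F\text{ splits a member of }O. \tag{1}$$

The next two lemmas adapt tools from [TZ23, HZ23]. They are proved in Appendix B.

**Lemma 2.2.** *Let $K$ and $K'$ be connected.*

1. *An interval that splits $V(K)$ splits a member of $K$.*
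2. *If $V(K)$ touches $V(K')$, then $K\cup K'$ is connected.*

**Lemma 2.3 (Thin optimization).** *Given an interval $J$ and weights $w(u,v)\in\mathbb Q\cup\{\infty\}$, one can minimize*
$$c(K)+\sum_i w(v_i,v_{i+1})$$
*in polynomial time over connected thin sets $K$ with $I(K)=J$. Here $v_1<v_2<\cdots$ are the vertices of $V(K)$.*

**The Primal-Dual Algorithm.** Let $\widehat{\mathcal F}=\{S\subseteq V\cup Z: S\cap V\in\mathcal F\}$. A link *crosses* $S$ if exactly one of its endpoints is in $S$. A link set covers $\mathcal F$ iff it crosses every member of $\widehat{\mathcal F}$. For a link set $A$, let $\widehat{\mathcal F}_A$ consist of the members that no link of $A$ crosses. This family is again uncrossable.

The algorithm of [WGMV95] starts from $H_0=\emptyset$ and runs in stages $j=1,\dots,m$. The *cores* of stage $j$ are the minimal members of $\widehat{\mathcal F}_{H_{j-1}}$. Their dual variables all increase by the same amount $\delta_j\ge0$, until a link $e_j$ crossing a core becomes tight. Then $H_j=H_{j-1}+e_j$. The process ends when $H_m$ covers $\mathcal F$. It takes polynomial time, since each core is the set of vertices reachable in $H_{j-1}$ from some $X\in\mathcal F$.

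A *moat* is a pair $(C,j)$, where $C$ is a core of stage $j$. Its *weight* is $\delta_j$. We say that a moat contains, splits or is crossed by something if its core does. Let $Y$ be the total weight of all moats, and let $t_j=\delta_1+\dots+\delta_j$.

**Fact 2.4 ([WGMV95]).**

1. *Each core of stage $j$ is contained in or disjoint from each member of $\widehat{\mathcal F}_{H_{j-1}}$. In particular, the cores of one stage are disjoint.*
2. *The moats crossed by a link $e$ weigh at most $c(e)$ in total, with equality for $e\in H_m$.*
3. *Let $F$ be an inclusion-minimal link set crossing all members of an uncrossable family. The family has a laminar subfamily $\{S_e:e\in F\}$ such that $e$ is the only link of $F$ crossing $S_e$.*

A moat that splits a hyperlink is crossed by a link of its tree. Fact 2.4(2) and (1) therefore give the following.

**Observation 2.5.** *The moats that split a hyperlink $Q$ weigh at most $c(Q)$ in total. Consequently $Y\le c(O)$.*

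## 3 Technical Overview

Here we describe the two algorithms and explain why one of them must do well. We prove the short statements along the way and reduce Theorem 1.2 to three claims, which Sections 4–6 establish.

### 3.1 The parts of the optimum

The connected components of the touching relation on $O$ are its *parts*. They have disjoint vertex sets, and they are nested as follows.

**Observation 3.1 (Nesting).** *Let $B$ and $B'$ be different parts. If $V(B')$ meets $I(B)$, then $V(B')$ lies strictly between two consecutive vertices of $V(B)$.*

*Proof.* By Lemma 2.2(2), the sets $V(B)$ and $V(B')$ do not touch. So $I(B')$ is an interval that meets $I(B)$ and avoids $V(B)$. ∎

With one terminal set on a cycle, all terminals belong to a single part. With arbitrary pairs there may be as many parts as pairs, and joining the parts may be expensive or impossible. Our first algorithm loses a certain amount on each part, and our second saves a corresponding amount.

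### 3.2 Turning the primal-dual bound into a potential

The usual analysis bounds the pruned primal-dual solution by $2Y$, that is, by $2\delta_j$ for each core of stage $j$. Buying links in advance can lower this bound without any change to the moats.

Say that a link set $A$ *joins* two cores of stage $j$ if no member of $\widehat{\mathcal F}_{A\cup H_{j-1}}$ contains exactly one of them. This is an equivalence relation. Let $\kappa_j(A)$ be its number of classes.

**Lemma 3.2 (Completion).** *Given $A$, one can find in polynomial time a link set $F$ such that $A\cup F$ covers $\mathcal F$ and*
$$c(F)\le2\sum_j\delta_j\,\kappa_j(A).$$

*Proof.* Start with $F=H_m$. For $i=m,\dots,1$, delete $e_i$ from $F$ if $A\cup(F-e_i)$ still covers $\mathcal F$. Write $d_F(C)$ for the number of links of $F$ crossing $C$. By Fact 2.4(2), it suffices to show that $\sum_Cd_F(C)\le2\kappa_j(A)$, where $C$ ranges over the cores of a fixed stage $j$.

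Only links of $F'=F\setminus H_{j-1}$ cross these cores, so assume $F'\neq\emptyset$. The set $F'$ crosses all members of $\widehat{\mathcal F}_{A\cup H_{j-1}}$. It is minimal with this property, because all of $H_{j-1}$ was present when its links were tested.

Take the laminar family of Fact 2.4(3) and add the root $V\cup Z$, obtaining a tree. Place each vertex at the smallest node containing it. The endpoints of $e\in F'$ are placed at $S_e$ and at its parent. Hence the number of link endpoints at a node equals its degree in the tree.

By Fact 2.4(1), each core is placed entirely at one node. Cores joined by $A$ are placed at the same node. Mark the nodes that receive a core, and let $\mu\le\kappa_j(A)$ be their number. A minimal $S_e$ contains a core and is therefore marked. So every unmarked node has degree at least two, except possibly the root, which has degree at least one. If the tree has $N$ nodes, the marked degrees sum to at most
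$$2(N-1)-\big(2(N-\mu)-1\big)<2\mu .\qquad∎$$

### 3.3 Moves and trunks

**Definition 3.3 (Move).** A *move* is a pair $(K,j)$, where $K$ is connected and thin and $j$ is a stage. It *reaches* the moat $(C,i)$ if $i\le j$ and $C\cap V(K)\ne\emptyset$.

Buying $K$ joins all the cores that it reaches in any one stage. So a move removes from the bound all reached moats except one per stage, and these exceptions weigh at most $t_j$ in total.

We would like to cut $O$ into moves that reach every moat and have negligible $\sum t_j$. This can fail when $O$ has many parts. Our main structural theorem confines the failure to one connected thin subset of each part.

**Theorem 3.4 (Decomposition).** *Every part $B$ has a connected thin subset $T_B$ with $I(T_B)=I(B)$, called its* trunk, *such that the following holds. Put*
$$W=\sum_Bc(T_B),\qquad M=c(O)-W.$$
*There is a collection $\mathcal K$ of moves for which:*

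1. *$\sum_{(K,j)\in\mathcal K}c(K)\le M$;*
2. *$\sum_{(K,j)\in\mathcal K}t_j\le Y/p$;*
3. *the moats reached by no move of $\mathcal K$ weigh at most $W$ in total.*

### 3.4 Balancing two algorithms

The first algorithm buys moves greedily and then applies Lemma 3.2. It pays factor 2 on the trunks and roughly $1+\ln2$ on the rest.

**Lemma 3.5 (Greedy).** *A cover of cost at most $2W+(1+\ln2)M+2c(O)/p$ can be found in polynomial time.*

The second is a dynamic program over intervals. It can follow the nesting of the parts, buy each trunk once, and use each trunk as the root for the rest of its part.

**Lemma 3.6 (Dynamic program).** *A cover of cost at most $W+2M$ can be found in polynomial time.*

Neither algorithm needs to know $O$, $W$ or $M$.

*Proof of Theorem 1.2.* Return the cheaper cover. Add the bound of Lemma 3.5 to $1-\ln2$ times the bound of Lemma 3.6. Both $W$ and $M$ receive the coefficient $3-\ln2$. By (1), the cheaper cover costs at most
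$$\frac{3-\ln2+2/p}{2-\ln2}\,c(O)\le\Big(\alpha+\frac2p\Big)\Big(1+\frac1p\Big)\mathrm{OPT}.$$
Taking $p=\lceil6/\varepsilon\rceil$ proves the theorem. ∎

### AI methodology

This manuscript, including its proofs, was produced by an AI system. It has not been checked by a human referee or a proof assistant.

## 4 Structural Analysis of the Optimum

We now prove Theorem 3.4. We first select a few vertices through which all moats can be reached. We then connect these vertices by thin pieces of $O$.

### 4.1 Chains and anchors

Every core of stage $j+1$ contains a core of stage $j$. Choose one as its predecessor. Different cores receive different predecessors, because the cores of a stage are disjoint. This partitions the moats into *chains* $C_1\subseteq\dots\subseteq C_j$, where $C_i$ is a core of stage $i$. A chain of *length* $j$ has weight $t_j$, and the weights of all chains sum to $Y$.

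As a chain grows, it may move from one part of $O$ to another many times. The next lemma handles this with one extra vertex per part.

**Lemma 4.1 (Anchors).** *There are vertices $u_\sigma\in V(O)$, one for each chain $\sigma$, and $u_B\in V(B)$, one for each part $B$, with the following property. For every core $C$ of every chain $\sigma$, there is a part $B$ such that $C$ splits $V(B)$ and $C\cap V(B)$ contains $u_\sigma$ or $u_B$.*

*Proof.* Say that a chain *swallows* $B$ if one of its cores splits $V(B)$ and a later one contains $V(B)$. We claim that at most one chain swallows $B$.

Let $j$ be the first stage in which some core $C^*$ contains $V(B)$. By Fact 2.4(1), every core of stage $j$ or later that meets $V(B)$ contains $C^*$. A swallowing chain must therefore split $V(B)$ before stage $j$, and it has length at least $j$. Its core of stage $j$ meets $V(B)$, so this core is $C^*$. This determines the chain.

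If a chain swallows $B$, let $u_B$ be a vertex of $V(B)$ that enters this chain earliest. Otherwise choose $u_B\in V(B)$ arbitrarily.

Now consider a chain $\sigma$ with last core $C'$. By (1), $C'$ splits the vertex set of at least one part. Among all vertices of such parts, let $u_\sigma$ be one that enters $\sigma$ earliest.

Let $C$ be a core of $\sigma$. If $u_\sigma\in C$, then $C$ splits the vertex set of the part of $u_\sigma$, since $C\subseteq C'$. Otherwise, use (1) to choose a part $B$ such that $C$ splits $V(B)$. Some vertex of $B$ enters $\sigma$ before $u_\sigma$ does, so $C'$ does not split $V(B)$. Hence $V(B)\subseteq C'$. Thus $\sigma$ swallows $B$, and $u_B\in C$. ∎

### 4.2 Festoons

The following partition is a hyperlink version of the one in [TZ23].

**Lemma 4.2 (Festoons).** *Each part $B$ can be partitioned into connected sets, called* festoons, *such that:*

1. *their spans form a laminar family, and some* root *festoon has span $I(B)$;*
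2. *any interval splits at most four hyperlinks of a festoon.*

*Proof.* In this proof, regard spans as closed real intervals. While hyperlinks remain, take a connected component $J$ of the union of their spans. Remove a minimal set of remaining hyperlinks whose spans have union $J$, and declare it a festoon.

A later festoon has its span inside $J$ or disjoint from $J$. Since $B$ is connected, the first festoon has span $I(B)$. This proves (1).

Sort the spans $[l_i,r_i]$ within a festoon by left endpoint. Minimality gives $l_i<l_{i+1}\le r_i<r_{i+1}$. So consecutive hyperlinks touch, and the festoon is connected. Minimality also implies that no point lies in three of these spans. If $[a,b]$ splits a hyperlink, then its span contains $a-\frac12$ or $b+\frac12$. This proves (2). ∎

We say that two festoons touch if their vertex sets do.

**Lemma 4.3.** *Let $K$ be the union of some festoons of a part. If no $2p+1$ of these festoons pairwise touch, then $K$ is thin.*

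*Proof.* Consider the laminar family consisting of $I(K)$, the spans of these festoons, and the singletons of $V(K)$. Make its tree binary by combining the children of each member from left to right. The leaf set of any node then has the form $J\cap V(K)$, where $J$ is the span of a run of consecutive children of some member $J_0$.

Suppose that $J$ splits a hyperlink of one of the festoons, say $R$. Then $R$ has a vertex in $J_0$, and $I(R)$ is not contained in a child of $J_0$. By laminarity, $I(R)\supseteq J_0$. Any two such festoons touch, so there are at most $2p$ of them. By Lemma 4.2(2), $J$ splits at most $8p$ members of $K$. ∎

### 4.3 Proof of Theorem 3.4

**Growing paths.** Fix a part $B$, and let $\Gamma$ be the graph of the touching relation on its festoons. It is connected because $B$ is. We build disjoint induced paths in $\Gamma$.

The first path $P_0$ is a shortest path from the root festoon to a festoon having $u_B$ as a vertex. Then we process the chains $\sigma$ with $u_\sigma\in V(B)$ in order of nonincreasing length.

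- If $u_\sigma$ is a vertex of a festoon on an existing path, *assign* $\sigma$ to that path.
- Otherwise, take a shortest path in $\Gamma$ from a festoon having $u_\sigma$ as a vertex to the union of the existing paths, and delete its last node. What remains is a new nonempty induced path. Assign $\sigma$ to it, and call $\sigma$ its *owner*.

Give $P_0$ level $0$. The *parent* of a later path $P$ is a path of largest level among the earlier paths adjacent to $P$ in $\Gamma$. The level of $P$ is one more than that of its parent. In particular, adjacent paths always have different levels.

**Cutting into pieces.** For $s\in\{1,\dots,p\}$, consider the paths, in all parts, whose level is positive and congruent to $s$ modulo $p$. Different paths have different owners. So we can fix $s$ such that the owners of these paths weigh at most $Y/p$ in total. Detach these paths from their parents. The hyperlinks in each resulting subtree of paths form a *piece*.

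The pieces are disjoint, and they are connected by Lemma 2.2(2). Each uses at most $p$ levels. A clique of $\Gamma$ meets at most one path of each level, and it has at most two nodes on an induced path. By Lemma 4.3, every piece is thin.

Let the trunk $T_B$ be the piece containing $P_0$. Then $I(T_B)=I(B)$ and $u_B\in V(T_B)$. For every other piece $K$, put $(K,j)$ in $\mathcal K$, where $j$ is the length of the owner of the top path of $K$. Properties (1) and (2) follow.

**Unreached moats.** Let $(K,j)\in\mathcal K$, and let $\sigma$ be assigned to a path of $K$. Then $u_\sigma\in V(K)$. Also, $\sigma$ was processed no earlier than the owner of the top path of $K$, so its length is at most $j$. Hence $(K,j)$ reaches every moat of $\sigma$ that contains $u_\sigma$.

Now let $(C,i)$ be an unreached moat of a chain $\sigma$, and take the part $B$ given by Lemma 4.1. Either $u_B\in C$, or $u_\sigma\in C\cap V(B)$ and $\sigma$ is assigned to a path of $T_B$. In both cases $C$ meets $V(T_B)$.

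The interval $C\cap V$ cannot contain $V(T_B)$, as it would then contain $I(T_B)=I(B)$, whereas $C$ splits $V(B)$. By Lemma 2.2(1), $C$ splits a member of $T_B$. Observation 2.5 now gives property (3). ∎

## 5 The Greedy Algorithm

This section proves Lemma 3.5.

### 5.1 Construction

Run the primal-dual algorithm once and record its moats. Initially all moats are *open*, and the set $A$ of bought links is empty. Let $\Phi$ be twice the current weight of the open moats. Define
$$\mathrm{gain}(K,j)=2\cdot\big(\text{weight of the open moats reached by }(K,j)\big)-2t_j .$$

> **Algorithm 1.**
> 1. While some move has $\mathrm{gain}(K,j)>c(K)$:
>    - Among these moves, choose one minimizing $c(K)/\mathrm{gain}(K,j)$.
>    - Buy the hyperlinks of $K$, adding their links to $A$.
>    - In each stage in which the move reaches open moats, close all of them but one.
> 2. Complete $A$ using Lemma 3.2.

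Each iteration decreases $\Phi$ by at least the gain of its move.

### 5.2 Analysis

**Correctness.** The output is a cover by Lemma 3.2. To bound the cost of Step 2, we maintain the following invariant.

**(I)** *In every stage, each class of cores joined by $A$ contains the core of an open moat.*

Enlarging $A$ only merges classes. So it suffices to show that, once $K$ is bought, any two cores $C,C'$ of a stage $i$ that meet $V(K)$ are joined.

Suppose that $S\in\widehat{\mathcal F}_{A\cup H_{i-1}}$ contains $C$ but not $C'$. By Fact 2.4(1), $S$ is disjoint from $C'$. Then the interval $S\cap V$ splits $V(K)$, and hence splits some $Q\in K$. The tree of $Q$ lies in $A$ and crosses $S$, a contradiction.

By (I) and Lemma 3.2, Step 2 costs at most the final value of $\Phi$.

**Cost.** Put $\Lambda=2W+2c(O)/p$. By Theorem 3.4 and $Y\le c(O)$, at every moment
$$\sum_{(K,j)\in\mathcal K}\mathrm{gain}(K,j)\ge\Phi-\Lambda,\qquad\sum_{(K,j)\in\mathcal K}c(K)\le M .$$
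Thus, whenever $\Phi>\Lambda+M$, some move has positive gain and cost-to-gain ratio at most $M/(\Phi-\Lambda)<1$. In particular, Step 1 ends with $\Phi\le\Lambda+M$.

Define the nonincreasing function
$$\theta(x)=\begin{cases}1,&x\le\Lambda+M,\\ M/(x-\Lambda),&x>\Lambda+M.\end{cases}$$
An iteration that lowers the potential from $\Phi$ to $\Phi'$ costs at most $\theta(\Phi)(\Phi-\Phi')\le\int_{\Phi'}^{\Phi}\theta$. Step 2 costs at most $\int_0^\Phi\theta$ for the final $\Phi$. The initial potential is $2Y\le2W+2M\le\Lambda+2M$. The total cost is therefore at most
$$\int_0^{\Lambda+2M}\theta(x)\,dx=\Lambda+(1+\ln2)M,$$
which is the bound of Lemma 3.5.

**Running time.** Each iteration closes a moat, so there are polynomially many iterations. It remains to find the best move.

Fix $j$, and consider only the open moats of stages at most $j$. Let $\omega(v)$ be the weight of those containing $v$. Let $\omega(u,v)$ be the weight of those containing $v$ but not $u$. Each core meets $V$ in an interval. So if $V(K)=\{v_1<v_2<\cdots\}$, the reached open weight is
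$$\omega(v_1)+\sum_i\omega(v_i,v_{i+1}).$$

Given $\eta\in(0,1]$, we can thus minimize $c(K)-\eta\cdot\mathrm{gain}(K,j)$ by applying Lemma 2.3 to every stage and every span. The minimum is negative iff some move has positive gain and ratio below $\eta$.

Each $\delta_j$ is the remaining slack of a link divided by one or two. Hence all ratios have polynomial bit length, and binary search on $\eta$ finds a best move in polynomial time. ∎

## 6 The Dynamic Program

This section proves Lemma 3.6. For integers $-1\le a<b\le n+1$, write $(a,b)$ for the set of vertices strictly between $a$ and $b$.

### 6.1 Construction

A partition of $(a,b)$ into intervals, called *blocks*, is *admissible* if no member of $\mathcal F$ is a union of blocks. We define two tables, $g$ and $h$. The value $g(a,b)$ is the minimum over the following options.

- **(Exit)** Choose a hyperlink $\{v,v'\}$ with $v\in(a,b)$ and $v'\notin(a,b)$. Pay $c(\{v,v'\})+g(a,v)+g(v,b)$.
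- **(Partition)** Choose an admissible partition of $(a,b)$. Pay the sum of $h(J)$ over its blocks $J$.

For a singleton $J$, let $h(J)=0$. Otherwise let
$$h(J)=\min_K\Big(c(K)+\sum_ig(v_i,v_{i+1})\Big),$$
where $K$ ranges over connected thin sets with span $J$, and $V(K)=\{v_1<v_2<\cdots\}$. An empty minimum is $\infty$.

The value $g(a,b)$ depends only on entries $g(a',b')$ with $b'-a'<b-a$, so the recursion is well founded. We output all hyperlinks used in attaining $g(-1,n+1)$.

### 6.2 Correctness and cost

**Lemma 6.1.** *The solution attaining a finite value $g(a,b)$ covers every $X\in\mathcal F$ with $X\subseteq(a,b)$.*

*Proof.* We use induction on $b-a$. Under (Exit), either $v\in X$ and $X$ splits $\{v,v'\}$, or $X$ lies in $(a,v)$ or in $(v,b)$.

Under (Partition), $X$ splits some block $J$. Let $K$ attain $h(J)$. If $X$ meets $V(K)$, then it splits $V(K)$, since it does not contain $I(K)=J$. It is then covered by Lemma 2.2(1). Otherwise $X$ lies in some $(v_i,v_{i+1})$, and induction applies. ∎

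**Lemma 6.2.** $g(-1,n+1)\le W+2M$.

*Proof.* We place charges on the vertices. Charge $c(T_B)$ to the leftmost vertex of each part $B$. For each $Q\in O$ outside the trunks, double its tree and shortcut an Euler tour. This gives a cyclic permutation $\mathrm{next}_Q$ of $Q$ with
$$\sum_{v\in Q}c(\{v,\mathrm{next}_Q(v)\})\le2c(Q).$$
Charge each summand to its vertex $v$. The total charge is at most $W+2M$.

Call a pair $a<b$ *good* if $a=-1$ and $b=n+1$, or if $a,b\in V(B)$ for a part $B$ with $V(T_B)\cap(a,b)=\emptyset$. We show by induction on $b-a$ that, for a good pair, $g(a,b)$ is at most the charge on $(a,b)$.

*Case 1: $a,b\in V(B)$, and $(a,b)$ meets $V(B)$.* By Lemma 2.2(1), the interval $(a,b)$ splits some $Q\in B$, and $Q\notin T_B$. There is a vertex $v\in Q\cap(a,b)$ with $\mathrm{next}_Q(v)\notin(a,b)$. Use (Exit) with these two vertices. The charge on $v$ pays for the hyperlink, and the pairs $a,v$ and $v,b$ are good.

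*Case 2: otherwise.* Every part that meets $(a,b)$ lies inside $(a,b)$. This is trivial for $a=-1$, $b=n+1$. In the remaining case $a$ and $b$ are consecutive vertices of a part, and it follows from Observation 3.1.

By the same observation, the maximal spans of the parts inside $(a,b)$ are disjoint. Use them as blocks, and make each remaining vertex a singleton block. This partition is admissible: any $X\in\mathcal F$ inside $(a,b)$ splits some $Q\in O$, and therefore splits the block containing $Q$.

For a block $I(B')$, use the trunk $T_{B'}$ in the definition of $h$. The charge on its leftmost vertex pays for $c(T_{B'})$. Its consecutive vertices form good pairs. Over all blocks, the intervals between these pairs are disjoint and avoid the leftmost vertices of the blocks, so induction pays for the rest. ∎

### 6.3 Finding the best admissible partition

Admissibility constrains every two block boundaries, including nonconsecutive ones. Uncrossability lets us enforce all of these constraints while remembering only one earlier boundary.

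Let *boundary* $i$ be the position between $i$ and $i+1$. Boundaries $i<j$ *conflict* if $[i+1,j]\in\mathcal F$. Admissible partitions of $(a,b)$ correspond to increasing sequences of boundaries from $a$ to $b-1$ in which no two terms conflict. A step from $i$ to $j$ costs $w(i,j)=h([i+1,j])$.

In these terms, uncrossability gives the following rule.

**(U)** *Let $i<j<x<y$. If $(i,x)$ and $(j,y)$ are conflicts, then so are both $(i,j)$ and $(x,y)$, or both $(j,x)$ and $(i,y)$.*

Let $\rho(i)$ be the largest $j>i$ that conflicts with $i$. Put $\rho(i)=i$ if there is none.

**Lemma 6.3 (Shielding).** *Suppose that $i<x\le\rho(i)$ and that $x$ does not conflict with $i$. Then:*

1. *$\rho(x)\le\rho(i)$;*
2. *every $\gamma<i$ that conflicts with $x$ also conflicts with $i$.*

*Proof.* Since $\rho(i)$ conflicts with $i$, we have $x<\rho(i)$. If $\rho(x)>\rho(i)$, apply (U) to $i<x<\rho(i)<\rho(x)$. It makes $i$ conflict with $x$ or with $\rho(x)$, and both are impossible. For (2), apply (U) to $\gamma<i<x<\rho(i)$. The second alternative is excluded, so $\gamma$ conflicts with $i$. ∎

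For $\gamma<i\le j$, let $f(\gamma,i,j)$ be the least cost of a conflict-free increasing sequence from $i$ to $j$ in which no term conflicts with $\gamma$. This value is $\infty$ if $\gamma$ conflicts with $i$. Otherwise it is $0$ when $i=j$. In the remaining case it is the minimum of
$$\begin{aligned}
&w(i,x)+f(i,x,j) &&\text{over } i<x\le j\le\rho(i),\\
&w(i,y)+f(\gamma,y,j) &&\text{over } \rho(i)<y\le j,\\
&w(i,x)+f(i,x,x')+w(x',y)+f(\gamma,y,j) &&\text{over } i<x\le x'\le\rho(i)<y\le j.
\end{aligned}$$

To verify this, divide the terms after $i$ into a first run, consisting of those at most $\rho(i)$, and a second run, consisting of the rest. The three lines correspond to which runs are nonempty. So every valid sequence is considered.

Conversely, take a sequence produced by the recurrence. No term of its first run conflicts with $i$. By Lemma 6.3, no such term conflicts with $\gamma$ or with a term of the second run. The second run has no conflict with $\gamma$ by construction, and none with $i$ by the definition of $\rho(i)$. Hence the sequence is valid.

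The best admissible partition of $(a,b)$ costs $f(-2,a,b-1)$, since the dummy boundary $-2$ conflicts with nothing.

**Running time.** The tables $g$ and $h$ have $O(n^2)$ entries. An entry of $h$ is computed by Lemma 2.3. An entry of $g$ requires $O(n^2)$ exit options and the polynomial-size table $f$. Together with Lemmas 6.1 and 6.2, this proves Lemma 3.6. ∎

## A Comparison with [TZ23, HZ23] and [GT25]

**The quantity being improved.** The ring algorithms of [TZ23, HZ23] start from a solution directed away from one root and replace its arcs by thin components. With arbitrary pairs, the two ends of such an arc may lie in different parts of the optimum. We improve the primal-dual bound instead. Lemma 3.2 refines the degree count of [WGMV95] for this purpose, and its proof applies to every uncrossable family.

**The decomposition.** Festoons, thinness, and cutting a dependency tree at levels in one residue class all come from [TZ23, TZ25]. Here the pieces must reach moats, and a growing core can pass through many parts. Lemma 4.1 and the construction of the trunks are new. They charge all unreached moats to thin sets that the second algorithm can buy at their true cost.

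**The second algorithm.** Gupta and Traub [GT25] also apply relative greedy to a moat-growing bound. They complement it with collections of autarkic pairs and triples, building on [AGH+25]. Our complementary algorithm is different. Its (Exit) rule mirrors the directed solutions of [TZ23, HZ23]. Its (Partition) rule and Lemma 6.3 are new, and they let it choose the parts of the solution.

## B Missing Proofs

*Complementation preserves uncrossability.* Let $X,X'$ be members of the new family. If they are nested or disjoint, the condition holds trivially. Otherwise all four regions of their Venn diagram are nonempty, because both sets avoid $0$. The two original sets have the same regions. Their uncrossability yields two opposite regions, each of which is an original member or the complement of one. Taking the sides that avoid $0$ gives $X\cap X'$ and $X\cup X'$, or $X\setminus X'$ and $X'\setminus X$. ∎

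*Proof of Lemma 2.2.* (1) Suppose that an interval splits $V(K)$ but no member of $K$. Then some members lie inside it and the others avoid it. A member inside it has its whole span inside, so it touches none of the others. This contradicts connectivity.

(2) Two nonempty sets fail to touch iff they lie in disjoint arcs of the cyclic order. Indeed, if one avoids the span of the other, use this span and its complement. Conversely, one of two disjoint arcs avoids $0$, so it is an interval and contains the span of its set.

Call the maximal arcs of $V\setminus U$ the *gaps* of $U$. Suppose that no member of a connected set $K$ touches $U$. Then each member lies in a gap of $U$. Members in different gaps do not touch, so $V(K)$ lies in one gap and does not touch $U$.

Apply the contrapositive twice. Since $V(K)$ touches $V(K')$, some $Q\in K$ touches $V(K')$. Then some $Q'\in K'$ touches $Q$. ∎

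*Proof of Lemma 2.3.* We build the binary tree from its leaves. A *partial solution* for $J=[u,v]$ is a set $K_J$ of hyperlinks that meet $J$, with $u,v\in V(K_J)$, together with an ordered binary tree on $V(K_J)\cap J$ in which each node splits at most $8p$ members of $K_J$. Let $D$ consist of the members not contained in $J$. We require every component of $K_J$ under touching to meet $D$.

The *state* of the partial solution is $(J,D,\pi)$, where $\pi$ is the partition of $D$ by these components. Its *value* is $c(K_J\setminus D)$ plus the sum of $w$ over consecutive vertices of $V(K_J)\cap J$. There are $n^{O(p2^p)}$ states, and we keep the best value for each.

For $J=\{v\}$, the set $K_J=D$ is any nonempty set of at most $8p$ hyperlinks containing $v$. It has one component and value $0$.

Two states $(J_1,D_1,\pi_1)$ and $(J_2,D_2,\pi_2)$, with $J_1=[u,u']$, $J_2=[v',v]$ and $u'<v'$, may be merged if:

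- no member of $D_1\cup D_2$ has a vertex strictly between $u'$ and $v'$;
- for $i=1,2$, every member of $D_1\cup D_2$ that meets $J_i$ belongs to $D_i$.

Put $J=[u,v]$ and $K_J=K_{J_1}\cup K_{J_2}$. The members of $K_J$ meeting $J_i$ are exactly those of $K_{J_i}$, so the old tree nodes split no additional hyperlinks. The new set $D$ consists of the members of $D_1\cup D_2$ not contained in $J$. The new value is the sum of the two old values, $w(u',v')$, and $c((D_1\cup D_2)\setminus D)$.

A hyperlink inside $J_i$ can touch only hyperlinks that meet $J_i$. So the components of $K_J$ are determined by $\pi_1$, $\pi_2$ and the touching relation on $D_1\cup D_2$. If $D=\emptyset$ and there is one component, record a complete solution with span $J$. If $|D|\le8p$ and every component meets $D$, record the new state. Discard all other merges.

Every complete solution is connected and thin. Conversely, let $K$ be connected and thin. For each node of its binary tree, let $J$ be the span of the leaf set and let $K_J$ consist of the members of $K$ meeting $J$. These form a valid sequence of merges. Since a merge depends only on the two states, keeping one best value per state loses nothing. ∎

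*Proof of Theorem 1.1.* Discard the pairs that are already $(k+1)$-edge-connected. Let $\mathcal F$ consist of both sides of every $(s,t)$-mincut, over all remaining pairs $s,t$. By Menger's theorem, a link set is feasible iff it covers $\mathcal F$.

We use a standard consequence of submodularity and posimodularity; see [BPP26, Lemma 2.5]. If $X$ is a mincut for one pair and $X'$ is a mincut for a second pair, possibly the same, then both $X\cap X'$ and $X\cup X'$, or both $X\setminus X'$ and $X'\setminus X$, are mincuts for pairs among these two. Hence $\mathcal F$ is uncrossable.

All members of $\mathcal F$ are global mincuts. By [DKL76], a connected graph has a cyclic order of its vertices, computable in polynomial time, in which the sides of all global mincuts are arcs. We list $\mathcal F$ by testing each arc and apply Theorem 1.2. ∎

*Proof of Corollary 1.3.* (1) As in [BCHI21], first find a 2-approximate $k$-edge-connected spanning subgraph $H$ [Jai01]. An optimal flexible solution $F^*$ is $k$-edge-connected, so $c(H)\le2c(F^*)$.

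It remains to cover the $k$-edge cuts of $H$ that contain an unsafe edge, using edges outside $H$. This is pairwise augmentation, with the endpoints of each unsafe edge of $H$ as a pair. In any such cut, $F^*$ has at least $k$ safe edges or at least $k+1$ edges, so it has an edge outside $H$. The augmentation optimum is thus at most $c(F^*)$, and Theorem 1.1 applies.

(2) Let $\mathcal F$ consist of the sides of the mincuts of the listed pairs. It is uncrossable as above, since that argument does not require equal connectivities. Draw $G$ without crossings, with its vertices on a circle. Both sides of an $(s,t)$-mincut of a connected graph induce connected subgraphs. They cannot interleave on the circle, so they are arcs. Theorem 1.2 applies. ∎
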